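\documentclass[a4paper,reqno,oneside,12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\begin{document}

\title[]{Complete eigenvalue expansions for strong $\delta$-interactions supported by curves with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P20, 35C20, 35J10, 45E10, 81Q10}
\keywords{Schr\"odinger operator; $\delta$-interaction; cusp; complete asymptotic expansion; effective operator; Wiener--Hopf equation}

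\begin{abstract}
We consider the planar Schr\"odinger operator with an attractive $\delta$-potential of strength $\alpha\to+\infty$ on a closed curve with a cusp. For every cusp of power type, not necessarily symmetric, we expand each eigenvalue to all orders in powers of $\alpha$ and $\log\alpha$. For the cusp $|x_2|=x_1^p$, for which two terms were known, we compute four. The third one is a non-zero multiple of $\alpha^{(7-p)/(p+2)}$, which settles the optimal remainder in the two-term formula. Logarithms are absent if $p$ is an integer or irrational, and they are present if $p$ is a half-integer. We also give a one-dimensional operator which describes the distance to $-\alpha^2$ of all negative eigenvalues at once, with a uniformly small relative error. This last result needs no assumption on the order of contact of the two branches.
\end{abstract}

\maketitle

\section{\bf Introduction}

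A quantum particle attracted to a thin wire $\Gamma\subset\RR^2$ is commonly modelled by the self-adjoint operator $H_\alpha$ in $L^2(\RR^2)$ with the quadratic form
\[
H^1(\RR^2)\ni u\mapsto\iint_{\RR^2}|\nabla u|^2\dd x-\alpha\int_\Gamma u^2\dd s,\qquad\alpha>0,
\]
see \cite{BEKS,leaky}. If $\Gamma$ is a finite union of compact $C^1$ arcs, the essential spectrum is $[0,+\infty)$. We denote by $E_1(H_\alpha)\le E_2(H_\alpha)\le\dots$ the negative eigenvalues, and we put $E_n(H_\alpha):=0$ if there are fewer than $n$ of them.

The behavior of $E_n(H_\alpha)$ for $\alpha\to+\infty$ depends on the regularity of $\Gamma$. For smooth loops \cite{EY} and smooth arcs \cite{EP} one has $E_n(H_\alpha)=-\frac14\alpha^2+\cO(1)$, and the next term is governed by the curvature. Corners create finitely many eigenvalues with a different leading coefficient \cite{BKP}. Cusps were studied by Flamencourt and Pankrashkin \cite{FP}. For a loop which is $C^4$ away from the origin and is given near the origin by $|x_2|=x_1^p$ with $p>1$, they proved for each fixed $n$ that
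\begin{equation}\label{FP}
\begin{gathered}
E_n(H_\alpha)=-\alpha^2+2^{\frac2{p+2}}E_n(A)\,\alpha^{\frac6{p+2}}+\cO(\alpha^{\frac6{p+2}-\eta}),\\
\eta=\min\big\{\tfrac{p-1}{2(p+2)},\tfrac{2(p-1)}{(p+1)(p+2)}\big\}.
\end{gathered}
\end{equation}
Here $A$ is the operator $-\partial_z^2+z^p$ in $L^2(0,+\infty)$ with the Dirichlet condition at $0$. We know of no later improvement of \eqref{FP}. In this paper we continue the expansion to all orders, allow general cusps, and treat indices $n$ which grow with $\alpha$.

Throughout, $\Gamma$ is a Jordan curve which is $C^1$-smooth away from the origin, and for some $\varepsilon_0>0$
\begin{equation}\label{cusp}
\begin{gathered}
\Gamma\cap(-\varepsilon_0,\varepsilon_0)^2=\big\{(x,g_\pm(x)):0\le x<\varepsilon_0\big\},\\
g_\pm\in C^1[0,\varepsilon_0]\cap C^2(0,\varepsilon_0],\qquad d:=g_+-g_->0\text{ on }(0,\varepsilon_0],\\
g_\pm(0)=g'_\pm(0)=\lim_{x\to0^+}xg''_\pm(x)=0.
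\end{gathered}
\end{equation}
We say that the cusp is \emph{of power type} if $g_\pm\in C^\infty(0,\varepsilon_0]$ and, as $x\to0^+$,
\begin{equation}\label{power}
g_\pm(x)\sim x\sum_{q\in Q\setminus\{0\}}c^\pm_qx^q,\qquad d(x)\sim x^p\sum_{q\in Q}c_qx^q,\qquad p>1,\quad c_0>0.
\end{equation}
Here $Q\subset[0,+\infty)$ contains $0$, is closed under addition and has no finite accumulation point. Necessarily $p-1\in Q$. Expansions in a space variable are always assumed to be termwise differentiable any number of times. Condition \eqref{power} holds for any two $C^\infty$ arcs with a contact of finite order. By Puiseux's theorem it also holds for every cusp of a semianalytic curve. With $\NN_0:=\NN\cup\{0\}$ we set
\[
t:=(c_0\alpha^{1-p})^{\frac1{p+2}},\qquad\theta:=\frac{p+2}{p-1},\qquad I:=\NN_0+\theta Q+(\theta-1)Q.
\]

\begin{theorem}\label{thm1}
Let the cusp be of power type and let $n\in\NN$. There are polynomials $\mu_\sigma$, $\sigma\in I$, with $\mu_0=E_n(A)$, such that for every $N>0$
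\[
E_n(H_\alpha)=-\alpha^2+\alpha^2t^2\Big(\sum_{\sigma\in I,\ \sigma\le N}\mu_\sigma(\log t)\,t^\sigma+o(t^N)\Big),\qquad\alpha\to+\infty.
\]
If the sum of two non-integer elements of $Q$ is never an integer, then all $\mu_\sigma$ are constants.
\end{theorem}

For the curves of \cite{FP} one can say more. Let $f_n$ be a normalized eigenfunction of $A$ for $E_n(A)$, let $A^{\mathrm N}$ be the Neumann realization of $-\partial_z^2+z^p$, and put
\[
a:=\frac12+\frac1\pi,\qquad b_n:=f_n'(0)^2>0.
\]

\begin{theorem}\label{thm2}
Let $g_\pm(x)=\pm x^p$, so that $c_0=2$ and one can take $I=\NN_0+(p+2)\NN_0$.
\begin{itemize}
\item[(a)] One has $E_n(H_\alpha)=\alpha^2\big(-1+E_n(A)t^2-ab_nt^3+\mu_2t^4+\cO(t^5)\big)$, where
\[
\mu_2=-a^2b_n^2\big\langle f_n,(A^{\mathrm N}-E_n(A))^{-1}f_n\big\rangle-\frac54\int_0^\infty z^{2p}f_n(z)^2\dd z.
\]
\item[(b)] If $p$ is an integer or is irrational, then all $\mu_\sigma$ are constants.
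\item[(c)] If $2p$ is an odd integer, then $\mu_\sigma$ is constant for $\sigma<2p+5$, while $\mu_{2p+5}$ has degree one, with the leading coefficient
\[
\frac{b_nr_p}2\Big(a^2-\frac{2(p+1)^3}{2p+5}\Big)\ne0,\qquad r_p:=\Big|\binom{1/2}{p+3/2}\Big|\prod_{j=0}^{2p}(p-j).
\]
\end{itemize}
\end{theorem}

The next result uses only \eqref{cusp}. For $r\ge0$ let $\kappa(r)\in(\frac12,1]$ be the solution of $2\kappa=1+e^{-\kappa r}$, and put $W(r):=1-\kappa(r)^2$. Extend $d$ by the constant $d(\varepsilon_0)$ to $x>\varepsilon_0$, let $|\Gamma|$ be the length of $\Gamma$, and let $B_\alpha$ be the Dirichlet realization of
\[
-\partial_x^2+\alpha^2W\big(\alpha d(x)\big)\quad\text{in }L^2(0,|\Gamma|).
\]

\begin{theorem}\label{thm3}
Under the assumption \eqref{cusp},
\[
\lim_{\alpha\to+\infty}\ \sup_{n\in\NN}\bigg|\frac{E_n(H_\alpha)+\alpha^2}{\min\{E_n(B_\alpha),\alpha^2\}}-1\bigg|=0.
\]
\end{theorem}

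\begin{cor}\label{cor4}
Assume \eqref{cusp} and $d(x)/x^p\to c_0>0$ as $x\to0^+$, with $p>1$. Let $n=n(\alpha)\in\NN$. Then
\[
E_n(H_\alpha)=-\alpha^2+\big(1+o(1)\big)\,c_0^{\frac2{p+2}}E_n(A)\,\alpha^{\frac6{p+2}}
\]
holds if and only if $n=o(\alpha^{1-1/p})$.
\end{cor}

\begin{rem}
Since $\alpha^2t^3=2^{\frac3{p+2}}\alpha^{\frac{7-p}{p+2}}$ in Theorem~\ref{thm2}, the best exponent in \eqref{FP} is $\eta=\frac{p-1}{p+2}$, for all $p$ and $n$. For $p=2$ the $f_n$ are odd Hermite functions, and
\[
E_n(H_\alpha)=-\alpha^2+\sqrt2\,(4n-1)\,\alpha^{\frac32}-2^{\frac34}\Big(\frac12+\frac1\pi\Big)\frac{8n}{4^n\sqrt\pi}\binom{2n}n\alpha^{\frac54}+\cO(\alpha).
\]
The expansion continues in powers of $\alpha^{-1/4}$.
\end{rem}

\begin{rem}
By Theorem~\ref{thm2}(c) the logarithms cannot be removed from Theorem~\ref{thm1}. For the ordinary cusp $x_2^2=x_1^3$ every eigenvalue contains a term of order $\alpha^{4/7}\log\alpha$. We do not decide whether logarithms occur for rational $p$ with denominator at least $3$.
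\end{rem}

\begin{rem}
Theorem~\ref{thm3} covers contacts of infinite order. For example, let $d(x)=e^{-1/x}$ and $0<\delta<1$. The potential of $B_\alpha$ tends to zero for $3x\log\alpha<1-\delta$, and it exceeds a positive power of $\alpha$ for $3x\log\alpha>1+\delta$. Hence $E_n(H_\alpha)=-\alpha^2+(9\pi^2n^2+o(1))\log^2\alpha$ for fixed $n$.
\end{rem}

Section~\ref{sec2} collects standard tools. In Section~\ref{sec3} we prove Theorem~\ref{thm3} and Corollary~\ref{cor4}. The projection on the lowest transverse mode used there is taken from Duch\^ene and Raymond \cite{DR} and from \cite{FP}. The additional point is that all errors, including those due to bending, are small relative to the form itself. Section~\ref{sec4} expands the Birman--Schwinger operator on the two length scales $\alpha^{-1}$ and $\alpha^{-3/(p+2)}$. In Section~\ref{sec5} we prove Theorem~\ref{thm1} by the method of matched expansions; see \cite{Gr} for an account of this method, and \cite{DaR} for multiscale expansions in sharply broken waveguides. The equation on the small scale turns out to be the Milne equation of two-dimensional transport theory, and $a$ is its extrapolation length. This number was computed with the Wiener--Hopf method by d'Eon and Williams \cite{dEW}. Theorem~\ref{thm2} is proved in Section~\ref{sec6}.

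\section{\bf Preliminaries}\label{sec2}

We identify a semibounded self-adjoint operator $T$ with its quadratic form $T[u]$, and we denote by $\Lambda_n(T)$ its $n$th min-max value. Let $T,T'\ge0$, and let $J$ be a linear map between their form domains with $T'[Ju]\le C_1T[u]$ and $\|u\|^2\le C_2\|Ju\|^2$. Then $\Lambda_n(T')\le C_1C_2\Lambda_n(T)$ for all $n$. We use this without further mention, often together with the IMS formula
\[
T[u]=\sum_jT[\chi_ju]-\sum_j\big\||\nabla\chi_j|u\big\|^2,\qquad\sum_j\chi_j^2=1,
\]
for Schr\"odinger forms. We write $\br x:=1+|x|$, and we fix a smooth function $\chi:\RR\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,+\infty)$.

For $r\ge0$ let $T_r[v]:=\|v\|^2_{H^1(\RR)}-v(0)^2-v(r)^2$. The following facts are contained in \cite[Proposition~2.3]{DR} and its proof, up to a translation.

\begin{prop}\label{prop1d}
One has $\Lambda_1(T_r)=W(r)$ and $\Lambda_2(T_r)\ge\frac34$. The positive normalized ground state $\Psi_r(y)$ is proportional to $e^{-\kappa(r)|y|}+e^{-\kappa(r)|y-r|}$. The norms $\|\Psi_r\|_{H^1}$ and $\|\partial_r\Psi_r\|_{L^2}$ are bounded in $r$.
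\end{prop}

Implicit differentiation gives $W'=2\kappa^2e^{-\kappa r}/(2+re^{-\kappa r})$. Hence $W$ increases from $0$ to $\frac34$, and for $r>0$
\begin{equation}\label{W}
W(r)=r+\cO(r^2),\qquad c\min\{r,1\}\le W(r)<r,\qquad rW'(r)\le CW(r).
\end{equation}

We dilate the plane by the factor $\alpha$. Then $1+\alpha^{-2}H_\alpha$ becomes the operator $P$ given by
\[
P[u]=\|u\|^2_{H^1(\RR^2)}-\int_{\alpha\Gamma}u^2\dd s,
\]
so that $\Lambda_n(P)=1+\alpha^{-2}E_n(H_\alpha)$. The two branches become the graphs of $G_\pm(x):=\alpha g_\pm(x/\alpha)$. With $D:=G_+-G_-$, the operator $\alpha^{-2}B_\alpha$ becomes $B:=-\partial_x^2+W(D)$ on $(0,\alpha|\Gamma|)$.

The curve $\Gamma$ is a finite union of rotated graphs with slopes at most $1$. Therefore, uniformly in $\alpha$, the length of $\alpha\Gamma$ in any disk of radius $r$ is at most $Cr$, and
\begin{equation}\label{trace}
\int_{\alpha\Gamma}u^2\dd s\le\tfrac12\|\nabla u\|^2+C\|u\|^2.
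\end{equation}

For $\lambda<1$ let $\cE$ be the decaying fundamental solution of $-\Delta+1-\lambda$ in $\RR^2$. It is positive, radial, exponentially decaying and logarithmically singular at $0$, and
\begin{equation}\label{fourier}
\int_\RR e^{-i\xi x}\cE(x,y)\dd x=\frac{e^{-|y|\omega}}{2\omega},\qquad\omega:=\sqrt{\xi^2+1-\lambda}.
\end{equation}
Let $K$ be the operator in $L^2(\alpha\Gamma)$ with the kernel $\cE(\mathbf x-\mathbf y)$. It is non-negative and Hilbert--Schmidt. Its norms in $L^2$ and $L^\infty$ are bounded uniformly in $\alpha$ and locally uniformly in $\lambda$. By the Birman--Schwinger principle \cite{BEKS}, the number of eigenvalues of $P$ below $\lambda$ equals the number of eigenvalues of $K$ above $1$.

\section{\bf Reduction to a one-dimensional effective operator}\label{sec3}

In this section we assume only \eqref{cusp}. The potential of $B_\alpha$ is non-negative and tends to $+\infty$ uniformly outside any neighborhood of $0$. By Hardy's inequality,
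\begin{equation}\label{large}
\alpha^2\Lambda_1(B)=E_1(B_\alpha)\to+\infty.
\end{equation}
Fix a small $\eta>0$, choose $\varepsilon\in(0,\varepsilon_0/4)$ with $|g'_\pm|+|xg''_\pm|\le\eta$ on $(0,4\varepsilon]$, and put $R:=\varepsilon\alpha$. The constants $c$, $C$ below do not depend on $\eta$, $n$ or $\alpha$, provided that $\alpha$ is large in terms of $\eta$. We set $\Lambda^*_n:=\min\{\Lambda_n,\frac34\}$, and we write $x_n\approx y_n$ if
\[
\lim_{\eta\to0}\ \limsup_{\alpha\to+\infty}\ \sup_n|x_n/y_n-1|=0.
\]

\subsection{Straightening the lower branch}

Put
\[
\tilde G_\pm(x):=\big(1-\chi(x)\big)\chi\big(\tfrac x{2R}\big)G_\pm(x),\qquad\tilde D:=\tilde G_+-\tilde G_-\ge0.
\]
These are $C^2$ functions on $\RR$ with $|\tilde G_\pm'|+\br x|\tilde G''_\pm|\le C\eta$. One has $\tilde G_\pm=G_\pm$ on $[2,2R]$ and $|\tilde G_\pm-G_\pm|\le2\eta$ on $(0,2)$. As $\tilde D\ge0$, Taylor's formula gives Glaeser's inequality $(\tilde D')^2\le2\tilde D\sup|\tilde D''|\le C\eta\tilde D$.

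Let $\gamma(s)$ be the arc-length parametrization of the graph of $\tilde G_-$ with $\gamma(0)=0$. Denote by $x(s)$ its first component, by $\nu(s)$ the upward unit normal and by $k(s)$ the curvature, so that $|k(s)|\le C\eta/\br s$. With $e_2=(0,1)$ define
\[
\Phi(s,y):=\gamma(s)+ye_2+\max\big\{-\br s,\min\{y,\br s\}\big\}\,\big(\nu(s)-e_2\big).
\]
The map $\Phi-\mathrm{id}$ is $C\eta$-Lipschitz, so $\Phi$ is a bi-Lipschitz bijection of $\RR^2$. It is the identity for $s\le1$, and its first component is $s+\cO(\eta\br s)$. For $|y|<\br s$ it gives the tubular coordinates $\gamma(s)+y\nu(s)$.

The graph of $\tilde G_+$ is the image under $\Phi$ of a graph $y=r(s)\ge0$, where $r$ is $C\eta$-Lipschitz and vanishes for $s\le1$. In particular $r(s)<\br s$, and $\tilde G_-(x)+r\nu_2=\tilde G_+(x+r\nu_1)$ for $x=x(s)$. This implies
\begin{equation}\label{rD}
r(s)=\big(1+\cO(\eta)\big)\tilde D\big(x(s)\big).
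\end{equation}
The quotient $r'/(1-kr)$ is the tangent of the angle between the two graphs at the points $\Phi(s,0)$ and $\Phi(s,r(s))$. Hence $|r'|\le C(|\tilde D'(x(s))|+\eta r)$. We use this for $r\le1$, and the Lipschitz bound for $r\ge1$, to get
\begin{equation}\label{small}
(r')^2+|k|r\le C\eta\,W(r).
\end{equation}

\subsection{Analysis of the model form}

Let $\Omega:=(-R,R)\times\RR$. For $u\in H^1_0(\Omega)$ put
\[
S_0[u]:=\|u\|^2_{H^1(\Omega)}-\int_0^R\big(u(s,0)^2+u(s,r(s))^2\big)\dd s.
\]
We decompose $u(s,\cdot)=f(s)\Psi_{r(s)}+v(s,\cdot)$ with $v(s,\cdot)\perp\Psi_{r(s)}$ in $L^2(\RR)$. We also set $V(s):=1$ for $s<0$ and $V(s):=W(r(s))$ for $s>0$.

\begin{lemma}\label{lemS0}
One has $\Lambda_n^*(S_0)\approx\Lambda_n^*(B)$, and
\begin{equation}\label{coer}
\|\partial_su\|^2_{L^2(\Omega)}+\int_{-R}^R\Big(\|v(s,\cdot)\|^2_{H^1(\RR)}+\big(V+\br s^{-2}\big)f^2\Big)\dd s\le CS_0[u].
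\end{equation}
\end{lemma}

\begin{proof}
Write $S_0[u]=\|\partial_su\|^2+\int\tau(s)\dd s$. For $s<0$ one has $\tau=\|u(s,\cdot)\|^2_{H^1}$. For $s>0$ one has $\tau=Vf^2+T_r[v]$, where $T_r[v]\ge\frac34\|v\|^2$ and $T_r[v]\ge\frac12\|v\|_{H^1}^2-C\|v\|^2$. In both cases, with norms taken in $y$,
\[
\tau\ge Vf^2+\tfrac34\|v\|^2,\qquad\tau\ge c\|v\|^2_{H^1}.
\]
Since $\partial_r\Psi_r\perp\Psi_r$, we have $f'=\br{\partial_su,\Psi_r}+r'\br{v,\partial_r\Psi_r}$. Thus $(f')^2\le(1+\eta)\|\partial_su\|^2+C\eta\|v\|^2$, and
\begin{equation}\label{BO}
Z[f]+\tfrac34\|v\|^2_{L^2(\Omega)}\le(1+C\eta)S_0[u],\qquad Z[f]:=\int_{-R}^R\big((f')^2+Vf^2\big)\dd s.
\end{equation}
Hardy's inequality and $f(0)^2\le Z[f]$ give $\int\br s^{-2}f^2\dd s\le CZ[f]$. This proves \eqref{coer}.

We consider $Z$ on $H^1_0(-R,R)$ and denote by $Z_M$ its restriction to $H_0^1(-M,R)$. For $f\in H^1_0(0,R)$, \eqref{small} gives
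\[
S_0[f\Psi_r]=Z_0[f]+\int_0^R(r')^2\|\partial_r\Psi_r\|^2f^2\dd s\le(1+C\eta)Z_0[f].
\]
Together with \eqref{BO} this shows that
\[
\Lambda_n^*(Z)\le(1+C\eta)\Lambda_n^*(S_0),\qquad\Lambda_n^*(S_0)\le(1+C\eta)\Lambda_n^*(Z_0).
\]

Let $M:=\eta^{-1/7}$, and apply the IMS formula with $\chi_1=1$ for $s\ge0$ and $\chi_1=0$ for $s\le-M$. The error is supported where $V=1$, so $(1+CM^{-2})Z[f]\ge Z_M[\chi_1f]+\|\chi_2f\|^2$. Therefore $\Lambda_n^*(Z_M)\le(1+CM^{-2})\Lambda_n^*(Z)$.

Next, transplant $f\in H^1_0(-M,R)$ to $H^1_0(0,R)$ by mapping $[-M,M^2]$ affinely onto $[0,M^2]$ and keeping $[M^2,R]$ fixed. This changes $\|f\|^2$ and $\|f'\|^2$ by factors $1+\cO(M^{-1})$. As $V\le C\eta M^2$ on $(0,M^2)$, the potential term of the new function on this interval is at most $C\eta M^6\|f'\|^2$. Thus $\Lambda_n(Z_0)\le(1+CM^{-1})\Lambda_n(Z_M)$. We conclude that $\Lambda_n^*(S_0)\approx\Lambda_n^*(Z_0)$.

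Let $B'$ be the restriction of the form $B$ to $H^1_0(0,x(R))$. By \eqref{W} and \eqref{rD} one has $V(s)=(1+\cO(\eta))W(\tilde D(x(s)))$ for $s>0$. On $(0,x(R))$ the difference $W(D)-W(\tilde D)$ is $\cO(\eta)$ and is supported in $[0,2]$, so Hardy's inequality controls it. The substitution $x=x(s)$ therefore gives $\Lambda_n(Z_0)\approx\Lambda_n(B')$. Finally, $W(D)\to\frac34$ uniformly for $x\ge R/4$, and the IMS formula on the scale $R$ yields
\[
\min\{\Lambda_n(B'),\tfrac34-o(1)\}-CR^{-2}\le\Lambda_n(B)\le\Lambda_n(B').
\]
By \eqref{large}, $\Lambda_n^*(B')\approx\Lambda_n^*(B)$.
\end{proof}

For $u\in H^1_0(\Omega)$ let $U:=u\circ\Phi^{-1}$. Define $S[u]$ as $\|U\|^2_{H^1}$ minus the arc-length integral of $U^2$ over the graphs of $G_+$ and $G_-$ on $(0,2R)$.

\begin{lemma}\label{lemS}
One has $|S[u]-S_0[u]|\le C\sqrt\eta\,S_0[u]$ for all $u\in H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
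Define $\tilde S$ in the same way with $\tilde G_\pm$ in place of $G_\pm$, each of the two graphs being counted. The embedding $H^1(\RR)\subset C^{1/2}(\RR)$, applied on vertical lines, and \eqref{coer} give
\[
|S[u]-\tilde S[u]|\le C\sqrt\eta\,\|u\|^2_{H^1((0,3)\times\RR)}\le C\sqrt\eta\,S_0[u].
\]
In the variables $(s,y)$ the integrand of $\|U\|^2_{H^1}$ equals
\[
(1-ky)^{-1}(\partial_su)^2+(1-ky)\big((\partial_yu)^2+u^2\big)\quad\text{for }|y|<\br s,
\]
and $(1+\cO(\eta))(|\nabla u|^2+u^2)$ elsewhere. By \eqref{small}, the length element of the upper graph is $((1-kr)^2+(r')^2)^{1/2}=1+\cO(\eta V)$. Hence \eqref{coer} gives $|\tilde S[u]-S_0[u]|\le C\eta S_0[u]+C\int\rho(s)\dd s$, where
\[
\rho(s):=\Big|k\int_{|y|<\br s}y\big((\partial_yu)^2+u^2\big)\dd y\Big|+\eta\int_{|y|>\br s}\big((\partial_yu)^2+u^2\big)\dd y.
\]
It remains to show that $\rho\le C\eta\big(\|v\|^2_{H^1}+(V+\br s^{-2})f^2\big)$.

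If $r(s)\ge1$, then $V\ge c$, and the bound follows from $\rho\le C\eta\|u(s,\cdot)\|^2_{H^1}$. If $r(s)\le1$, then $|\Psi_r|+|\Psi_r'|\le Ce^{-|y|/2}$. Moreover $\Psi_r$ is symmetric about $r/2$, so $\int_\RR y((\Psi_r')^2+\Psi_r^2)\dd y=\cO(r)$. Substituting $u=f\Psi_r+v$ we obtain
\[
\rho\le C|k|rf^2+C\eta e^{-\br s/2}f^2+C|k|\,|f|\,\|v\|_{H^1}+C\eta\|v\|^2_{H^1}.
\]
Now use \eqref{small} and $|k|\le C\eta/\br s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

One has $P[U]\le S[u]$ and $\|U\|=(1+\cO(\eta))\|u\|$, so $\Lambda_n(P)\le(1+C\eta)\Lambda_n(S)$.

For the opposite bound take a finite partition $\sum\chi_j^2=1$ which is independent of $\alpha$ in the original variables. We choose it so that $\chi_1$ is supported in the disk of radius $\varepsilon/2$ about $0$, and so that on the support of every other $\chi_j$ the curve $\Gamma$ is contained in a rotated graph with slope at most $\eta$. After the dilation, the support of $\chi_1$ lies in $\Phi(\Omega)$, and $P[\chi_1U]=S[(\chi_1U)\circ\Phi]$ for all $U\in H^1(\RR^2)$. For $j\ne1$, the one-dimensional inequality $\|v'\|^2-\beta v(0)^2\ge-\frac14\beta^2\|v\|^2$ gives $P[\chi_jU]\ge\frac14(3-\eta^2)\|\chi_jU\|^2$. Thus
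\[
\Lambda_n(P)\ge(1-C\eta)\Lambda_n^*(S)-C_\eta\alpha^{-2}.
\]
By \eqref{large} and Lemmas~\ref{lemS0} and~\ref{lemS} we get $\Lambda_n^*(P)\approx\Lambda_n^*(B)$. Neither side depends on $\eta$, so
\begin{equation}\label{below}
\Lambda_n^*(P)/\Lambda_n^*(B)\to1\quad\text{uniformly in }n.
\end{equation}

To treat the energies above $\frac34$, we show that for each fixed $\lambda<1$ both $P$ and $B$ have
\begin{equation}\label{weyl}
\pi^{-1}\alpha|\Gamma|\,(\lambda-\tfrac34)_+^{1/2}+o(\alpha)
\end{equation}
eigenvalues below $\lambda$. For $B$ this follows by Dirichlet--Neumann bracketing, since $0\le W(D)\le\frac34$ and $W(D)\to\frac34$ uniformly on $x\ge\delta\alpha$ for each $\delta>0$.

For $P$ we use the moment method familiar from Szeg\H o's limit theorem. Let $m\ge2$. The integrals $\int_{\alpha\Gamma}\cE(\mathbf x-\mathbf y)^2\dd s(\mathbf y)$ and the norm $\|K\|$ are uniformly bounded, so the diagonal of the kernel of $K^m$ is uniformly bounded. In the iterated integral for this diagonal at a point $\alpha\mathbf x$, the points at distance greater than $M$ from $\alpha\mathbf x$ contribute $\cO(e^{-cM})$. If $\mathbf x\in\Gamma\setminus\{0\}$, the remaining part of $\alpha\Gamma-\alpha\mathbf x$ converges in $C^1$ to a segment. Dominated convergence and \eqref{fourier} give
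\[
\alpha^{-1}\operatorname{tr}K^m\to\frac{|\Gamma|}{2\pi}\int_\RR(2\omega)^{-m}\dd\xi.
\]
Let $\beta_j$ be the eigenvalues of $K$. The measures $\alpha^{-1}\sum\beta_j^2\delta_{\beta_j}$ live on a fixed compact interval, and their moments converge. So they converge weakly, and the limit has no atoms. It follows that
\[
\alpha^{-1}\#\{j:\beta_j>1\}\to\frac{|\Gamma|}{2\pi}\big|\{\xi:2\omega<1\}\big|,
\]
which is \eqref{weyl}.

Now let $n/\alpha\to\vartheta\in[0,+\infty]$ along a sequence $\alpha\to+\infty$. By \eqref{weyl}, both $\max\{\Lambda_n(P),\frac34\}$ and $\max\{\min\{\Lambda_n(B),1\},\frac34\}$ tend to $\min\{1,\frac34+(\pi\vartheta/|\Gamma|)^2\}$. Hence their ratio tends to $1$ uniformly in $n$. Multiplying this ratio by \eqref{below} proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor4}}

Put $l:=t^{-(p+2)/p}$, which is a constant multiple of $\alpha^{1-1/p}$, and $e:=t^2E_n(A)$. Then $e$ is the $n$th eigenvalue of $A_l:=-\partial_x^2+(x/l)^p$ on the half-line, and $D(x)=(1+o(1))(x/l)^p$ uniformly on $(0,l]$. By Weyl's law $E_n(A)$ is of order $n^{2p/(p+2)}$, so $n=o(l)$ is equivalent to $e\to0$. We have to show that $\Lambda_n(P)/e\to1$ if and only if $e\to0$.

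Let $e\to0$ and fix a small $\eta>0$. By \eqref{W}, the ratio of the potentials of $B$ and $A_l$ on $(0,2\eta l)$ is $1+\cO(\eta)$. For $x\ge\eta l$ both potentials exceed some $c_\eta>0$. An IMS partition on $(\eta l,2\eta l)$ costs $C_\eta l^{-2}=o(t^2)$. Comparing both operators with their Dirichlet restrictions to $(0,2\eta l)$, we get $\Lambda_n(B)=(1+\cO(\eta)+o(1))e$. Theorem~\ref{thm3} then gives $\Lambda_n(P)/e\to1$.

Now let $e\to e_0\in(0,+\infty]$ along a sequence. If $e_0>1$, the asymptotics fails because $\Lambda_n(P)\le1$. If $e_0\le1$, Weyl's law for $A$ and the inequality $W(r)<r$ show that for some $e_1<e_0$
\[
\lim\frac nl=\frac1\pi\int_0^1(e_0-y^p)_+^{1/2}\dd y<\frac1\pi\int_0^1\big(e_1-W(y^p)\big)_+^{1/2}\dd y.
\]
Dirichlet bracketing on $(0,l)$ gives $\Lambda_n(B)\le e_1$ for large $\alpha$. By Theorem~\ref{thm3}, $\limsup\Lambda_n(P)/e<1$ along this sequence.\qed

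\section{\bf Expansion of the Birman--Schwinger operator}\label{sec4}

From now on the cusp is of power type. Since $\alpha^{-1}$ is a constant multiple of $t^\theta$, the functions
\begin{equation}\label{data}
\frac{G_\pm(x)}x,\qquad w_\pm(x):=\sqrt{1+G_\pm'(x)^2},\qquad\frac{D(x)}{t^{p+2}x^p}
\end{equation}
depend only on $t^\theta x$ and have expansions in the powers $(t^\theta x)^q$, $q\in Q$. Their constant terms are $0$, $1$ and $1$ respectively. We take the spectral parameter of $K$ in the form
\begin{equation}\label{lambda}
\lambda=\lambda(t)\sim t^2\sum_{\sigma\in I}\mu_\sigma(L)\,t^\sigma,\qquad L:=\log t,
\end{equation}
where $\mu_0=E_n(A)$ and the other polynomials $\mu_\sigma$ will be chosen later. In formal series $L$ is treated as an indeterminate, and all coefficients may depend polynomially on it.

Let $q_1:=\min(Q\setminus\{0\})$. We fix a new constant $\varepsilon$ and two lengths,
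\[
0<\varepsilon<\min\Big\{\frac12,\ \frac1p,\ \theta-1,\ \frac{\theta q_1}{2(1+q_1)}\Big\},\qquad Y:=t^{-\varepsilon},\qquad X:=t^{-1-\varepsilon}.
\]
We write $x_*:=\min\{x,1\}$, and $\phi=\cO_*(M)$ means that $|(x\partial_x)^j\phi|\le C_jM$ for all $j$. There is $c>0$ such that
\begin{equation}\label{flat}
t^\theta x=\cO(t^c),\qquad G'_\pm=\cO_*(t^c),\qquad D=\cO(t^cx_*)\qquad\text{on }(0,4X].
\end{equation}
A function on the two branches over $(0,4X]$ is identified with a pair $\phi=(\phi_+,\phi_-)$ of functions of $x$, extended by zero to $x<0$. On such functions $K$ acts as the matrix with the entries
\[
K_{\rho\tau}\phi(x)=\int_0^\infty\cE\big(x-y,G_\rho(x)-G_\tau(y)\big)w_\tau(y)\phi(y)\dd y,\qquad\rho,\tau\in\{+,-\}.
\]

\subsection{Fourier multipliers on the half-line}

For $k\in\NN_0$ let $\Sigma_k$ be the space of functions $h$ which are holomorphic in the strip $|\operatorname{Im}\xi|<\frac12$ and satisfy there $|h^{(j)}(\xi)|\le C_j\br\xi^{k-1-j}$ for all $j$. We use the same letter for the operator $h(-i\partial_x)$. For $|\lambda|\le\frac14$ one has $\operatorname{Re}\omega\ge c\br\xi$ in the strip. Hence the symbols $\omega^{k-1}e^{-y\omega}$ are bounded in $\Sigma_k$ uniformly in $y\ge0$.

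Away from the diagonal, the kernel of $h\in\Sigma_k$ is bounded by
\[
C|x-y|^{-k-1/2}e^{-|x-y|/3},
\]
by the usual estimate for symbols and a shift of the contour. Therefore, for $x>0$,
\begin{multline}\label{basic}
|h\varphi(x)|\le C\sum_{l\le k+2}x_*^{l-k}\sup_{|y-x|<x_*/2}|\varphi^{(l)}(y)|\\
+C\sup_{|y-x|>x_*/4}|x-y|^{-k}e^{-|x-y|/4}|\varphi(y)|.
\end{multline}
Indeed, let $\varphi_1(y):=\chi(4|y-x|/x_*)\varphi(y)$. The first term bounds the $L^1$ norm of $\br\xi^k$ times the Fourier transform of $\varphi_1$, and the kernel estimate applies to $\varphi-\varphi_1$.

We call an operator on $(0,+\infty)$ \emph{elementary} if it has the form $x^\beta hx^{\beta'}$ with $h\in\Sigma_k$, $\beta\ge i$ and $\beta'\ge k-i$ for some integers $0\le i\le k$.

\begin{lemma}\label{lemmult}
Let $|(x\partial_x)^j\phi|\le C_j\br x^m$ on $(0,+\infty)$ for all $j$.
\begin{itemize}
\item[(a)] If $x^\beta hx^{\beta'}$ is elementary, then $x^\beta hx^{\beta'}\phi$ satisfies the same estimates with $m+\beta+\beta'$ in place of $m$.
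\item[(b)] Let $h\in\Sigma_k$ and let $h_M$ be its Taylor polynomial of degree $M-1$ at $0$. For $x\ge1$, $(h-h_M)\phi$ satisfies the same estimates with $m-M$ in place of $m$.
\end{itemize}
The bounds are uniform for bounded families of $h$ and $\phi$.
\end{lemma}

\begin{proof}
Let $x\le1$. If $y>0$ and $|y-x|>x/4$, then $y\le5|x-y|$. So \eqref{basic} for $\xi^jh\in\Sigma_{k+j}$ gives $|\partial_x^jh(x^{\beta'}\phi)|\le Cx^{-i-j}$. This proves (a) for $x\le1$.

For $x\ge1$ split the function to which $h$ is applied into a part supported in $(x/2,2x)$ and a part vanishing on $(2x/3,3x/2)$. The second part contributes $\cO(e^{-cx})$ with all derivatives. For (a), apply \eqref{basic} to the derivatives of the first part. For (b), apply it to the derivatives of order at least $M$, with the symbol $(h-h_M)/\xi^M\in\Sigma_k$.
\end{proof}

Let $\cC$ be the space of smooth functions $u$ on $(0,+\infty)$ such that all $(x\partial_x)^ju$ are bounded near $0$ and
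\[
u\sim\hat u=\sum_\beta x^\beta\pi_\beta(\log x)\qquad\text{as }x\to+\infty,
\]
with polynomials $\pi_\beta$ and exponents $\beta$ tending to $-\infty$. By Lemma~\ref{lemmult}, an elementary operator $T$ preserves $\cC$, and $\widehat{Tu}=\hat T\hat u$. Here $\hat T$ is obtained from $T$ by replacing $h$ with its Taylor series at $0$.

\subsection{Taylor expansion of the kernel}

For $J\in\NN$ define
\begin{equation}\label{KJ}
K^{J}_{\rho\tau}\phi(x):=\frac12\sum_{k<J}\frac{(-\rho)^k}{k!}\,\omega^{k-1}\Big[\big(G_\rho(x)-G_\tau(\cdot)\big)^kw_\tau\phi\Big](x).
\end{equation}

\begin{lemma}\label{lemtaylor}
If $\phi=\cO_*(1)$ is supported in $(0,2X]$, then $(K-K^J)\phi=\cO(t^{cJ})$ on $(0,4X]$, with $c$ from \eqref{flat}.
\end{lemma}

\begin{proof}
Fix $x$, $\rho$, $\tau$ and put
\begin{equation}\label{dz}
\delta:=\rho\big(G_\rho(x)-G_\tau(x)\big)\in\{0,D(x)\},\qquad\zeta(y):=\rho\big(G_\tau(x)-G_\tau(y)\big).
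\end{equation}
The kernel of $K_{\rho\tau}$ is $\cE(x-y,\delta+\zeta(y))w_\tau(y)$. We have $|\zeta(y)|\le Ct^c|x-y|$, and $|\partial_2^j\cE(\mathbf x)|\le C_j|\mathbf x|^{-j}e^{-|\mathbf x|/2}$ for $j\ge1$. So Taylor's formula in $\zeta$ and \eqref{fourier} give
\[
K_{\rho\tau}\phi(x)=\frac12\sum_{j<J}\frac{(-1)^j}{j!}\,\omega^{j-1}e^{-\delta\omega}\big[\zeta^jw_\tau\phi\big](x)+\cO(t^{cJ}).
\]
For $\delta=0$ the terms are identified by letting $\delta\to0^+$; the same bounds justify the limit.

In the $j$th term we now expand $e^{-\delta\omega}$ to the order $J-j-1$. The remainder is an average of multiples of $\omega^{J-1}e^{-\delta'\omega}\varphi(x)$ over $\delta'\in[0,\delta]$, where $\varphi:=\delta^{J-j}\zeta^jw_\tau\phi$. By \eqref{flat}, $|\varphi(y)|\le Ct^{cJ}(x_*+|x-y|)^J$ everywhere, and $|\varphi^{(l)}(y)|\le Ct^{cJ}x_*^{J-l}$ for $|y-x|<x_*/2$. By \eqref{basic} with $k=J$ the remainder is $\cO(t^{cJ})$. The other terms add up to \eqref{KJ} by the binomial formula.
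\end{proof}

\subsection{The two scales}

Insert the expansions of \eqref{data} and \eqref{lambda} into \eqref{KJ} with $J=\infty$, and expand $\omega^{k-1}$ in $\lambda$. This gives a formal series $\sum_{\nu\in I}t^\nu K_\nu$ with
\[
K_0=\omega_0^{-1}\Pi,\qquad\omega_0:=\sqrt{1+\xi^2},\qquad\Pi:=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
The operator $K_\nu$ involves only the $\mu_\sigma$ with $\sigma\le\nu-2$. Its entries are finite sums of elementary operators $x^\beta hx^{\beta'}$ with
\begin{equation}\label{growth}
\beta,\beta'\in\NN_0+Q,\qquad\beta+\beta'\le\frac{1+q_1}{\theta q_1}\,\nu.
\end{equation}

Put $\hat K:=\sum t^\nu\hat K_\nu$. We say that a monomial $t^\nu x^\beta\partial_x^j$, possibly multiplied by logarithms, has \emph{order} $\nu$ and \emph{weight} $\nu-\beta+j$. The weight is the power of $t$ which appears after the substitution $z=tx$.

\begin{lemma}\label{lemweight}
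In the variable $z=tx$ one has $\hat K=\Pi+t^2\sum_{\sigma\in I}t^\sigma R_\sigma$. Each $R_\sigma$ is a differential operator whose coefficients are finite combinations of powers of $z$. The difference $R_\sigma-\frac12\mu_\sigma\Pi$ involves only the $\mu_{\sigma'}$ with $\sigma'<\sigma$, and
\[
\Pi R_0\Pi=\tfrac12(\partial_z^2+\mu_0-z^p)\Pi.
\]
\end{lemma}

\begin{proof}
In the notation \eqref{dz},
\[
\hat K_{\rho\tau}\phi=\frac12\sum_{k\ge0}\frac{(-1)^k}{k!}(1-\lambda-\partial_y^2)^{\frac{k-1}2}\big[(\delta+\zeta)^kw_\tau\phi\big]\Big|_{y=x}.
\]
This is a combination of the terms
\begin{equation}\label{terms}
\lambda^l\delta^i\,\partial_y^j\big[\zeta^mw_\tau\phi\big]\big|_{y=x},\qquad i+m=k,\quad j\text{ even},\quad j\ge m,
\end{equation}
where the last restriction comes from $\zeta(x)=0$. The weights of $\lambda$ and $D$ lie in $2+I$. Those of $w_\tau$ and $G'_\tau$ lie in $(\theta-1)Q$, and those of $G'_\tau$ are positive. So the weights of the operator \eqref{terms} lie in $2l+2i+j-m+I$, and they are at least $2l+2i+j-m+m(\theta-1)q_1$. In particular, only finitely many monomials have weight below a given number.

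There are two cases in which $2l+2i+j-m<2$. The terms with $l=i=0$ and $j=m=2s$ add up to
\[
\frac12\sum_{s\ge0}(-1)^s\binom{s-\frac12}s(G'_\tau)^{2s}w_\tau\phi=\frac12\big(1+(G_\tau')^2\big)^{-\frac12}w_\tau\phi=\frac12\phi,
\]
which gives $\Pi$. The terms with $l=i=0$ and $j=m+1$ do not occur: here $k=m$ is odd, and $(1-\partial_y^2)^{(k-1)/2}$ is a polynomial of degree $k-1<j$.

All other weights lie in $2+I$. The weight $2$ requires $m=0$ and $(l,i,j)=(1,0,0)$, $(0,1,0)$ or $(0,0,2)$. Up to higher weights these three terms give $\frac14\lambda-\frac12\delta+\frac14\partial_x^2$. The assertions follow.
\end{proof}

Let $\cF$ be the space of smooth functions $F$ on $(0,+\infty)$ which decay rapidly at $+\infty$ with all derivatives and have an expansion $\sum z^\beta\pi_\beta(\log z)$ at $0$, with exponents tending to $+\infty$. The operators $R_\sigma$ preserve $\cF^2$. We now show that both formal series are asymptotic to $K$. Put
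\[
\psi_1(x):=\chi\big(\tfrac x{8Y}\big),\qquad\psi_2(x):=\big(1-\chi(\tfrac{2x}Y)\big)\chi\big(\tfrac xX\big).
\]

\begin{lemma}\label{lemvalid}
For $u\in\cC^2$ and $F\in\cF^2$ there is $m>0$ such that for every $M>0$
\begin{align*}
K(\psi_1u)&=\sum_{\nu\le M}t^\nu K_\nu u+\cO(t^{\varepsilon M-m})&&\text{on }(0,4Y],\\
K\big(\psi_2F(t\,\cdot)\big)&=\Big(\Pi F+\sum_{\sigma\le M}t^{2+\sigma}R_\sigma F\Big)(t\,\cdot)+\cO(t^{\varepsilon M-m})&&\text{on }[4Y,4X].
\end{align*}
\end{lemma}

\begin{proof}
Choose $m$ such that $\psi_1u$ and $\psi_2F(t\,\cdot)$ are $\cO_*(t^{1-m})$. By Lemma~\ref{lemtaylor} we may replace $K$ by $K^J$ with a large fixed $J$.

For the first formula, replace the functions \eqref{data} and the symbols $\omega^{k-1}$ by long partial sums of their expansions. By Lemma~\ref{lemmult}(a) the error is an arbitrarily high power of $t$. Removing $\psi_1$ then costs $\cO(e^{-cY})$. What remains is a finite sum of terms $t^\nu L^lx^\beta hx^{\beta'}u$ subject to \eqref{growth}. If $J$ and the partial sums are long enough, the terms with $\nu\le M$ add up to $\sum_{\nu\le M}t^\nu K_\nu u$. Every other term is $\cO(t^{\nu/2-m})$ on $(0,4Y]$, by Lemma~\ref{lemmult}(a) and the choice of $\varepsilon$.

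For the second formula, replace $\omega^{k-1}$ by a Taylor polynomial of high degree in $(\xi,\lambda)$. As $x\ge Y$, the error is an arbitrarily high power of $t$ by Lemma~\ref{lemmult}. We obtain a finite sum of the local terms \eqref{terms}, in which $\psi_2$ can be dropped because $F$ decays rapidly. Now insert long partial sums for $\lambda$, $D$, $G_\pm'$ and $w_\pm$. The result is a finite sum of monomials of non-negative order applied to $F(t\,\cdot)$, and it agrees with $\hat K$ up to the weight $M+2$. A monomial of order $\nu\ge0$ and weight $\sigma>M$ equals $z^\nu x^{-\sigma}z^j\partial_z^j$, so its contribution is $\cO(t^{\varepsilon\sigma-m})$.
\end{proof}

\section{\bf Construction of the expansion}\label{sec5}

\subsection{Two model equations}

The first equation is the Milne equation of \cite{dEW}. We need its solvability in $\cC$, so we give the Wiener--Hopf argument in full.

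\begin{lemma}\label{lemWH}
For every $\varphi\in\cC$ the equation $(1-\omega_0^{-1})u=\varphi$ on $(0,+\infty)$ has a solution $u\in\cC$. Its expansion satisfies
\begin{equation}\label{formal}
\hat u''=\sum_{i\ge0}m_i\partial_x^{2i}\hat\varphi,\qquad m_0=-2,\quad m_1=\tfrac32,\quad m_i=\Big|\binom{1/2}i\Big|\text{ for }i\ge2.
\end{equation}
The homogeneous equation has a solution $u_*\in\cC$ with $\hat u_*=x+a$.
\end{lemma}

\begin{proof}
Cauchy's formula in the variable $\xi^2$, with the cut $(-\infty,-1]$, gives
\[
\log(1+\omega_0^{-1})=\frac2\pi\int_1^\infty\frac{s\arcsin(1/s)}{s^2+\xi^2}\dd s.
\]
This is the Fourier transform of $\ell(x):=\frac1\pi\int_1^\infty e^{-s|x|}\arcsin(1/s)\dd s$. Let $\ell_\pm$ be the restrictions of $\ell$ to $\pm x>0$, and let $e_\pm:=\sum_{j\ge0}\ell_\pm^{*j}/j!$ be their convolution exponentials. The measures $e_\pm$ and their convolution inverses are supported in $\pm x\ge0$, and $e^{|x|/2}$ is integrable against them.

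All $(x\partial_x)^j\ell_\pm$ belong to $L^1(e^{|x|/2}\dd x)$, and $f\mapsto(xf)'$ is a derivation with respect to convolution. Hence, for $u\in\cC$ extended by zero,
\[
x\partial_x(e_\pm*u)=(x\ell_\pm)'*e_\pm*u+e_\pm*(x\partial_xu).
\]
By iteration, all $(x\partial_x)^j(e_\pm*u)$ are locally bounded. Their expansions at $+\infty$ follow from Taylor's formula under the integral sign. So convolution with $e_\pm$, followed by restriction to $x>0$, preserves $\cC$.

By construction, $(1-\omega_0^{-1})(e_-*e_+*v)=(1-\omega_0^{-2})v$. Suppose that $v$ vanishes for $x<0$ and that $(1-\omega_0^{-2})v=\varphi_1:=e_-*\varphi$ for $x>0$. Then $u:=e_+*v$ solves our equation, since convolution with the inverse of $e_-$ preserves vanishing on $x>0$. Now $1-\omega_0^{-2}=-\omega_0^{-2}\partial_x^2$, and $\omega_0^{-2}$ is the convolution with $\frac12e^{-|x|}$. So for any constant $C$ one can take
\[
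v(x)=\varphi_1(x)-\int_0^x(x-y)\varphi_1(y)\dd y+C(1+x),\qquad x>0,
\]
and this function belongs to $\cC$. For $\varphi=0$ and $C=\exp(-\int\ell_+\dd x)$ we get $\hat u=x+1-\int x\ell_+\dd x$, where
\[
\int x\ell_+\dd x=\frac1\pi\int_0^1\arcsin s\dd s=\frac12-\frac1\pi.
\]
Finally, \eqref{formal} follows from $(\omega_0^2+\omega_0)(1-\omega_0^{-1})=\xi^2$.
\end{proof}

For a series in powers of $z$ and $\log z$, or a function with such an expansion at $0$, we denote by $[F]_0$ and $[F]_1$ the coefficients of the monomials $1$ and $z$. Let $F_*:=f_n/f_n'(0)$.

\begin{lemma}\label{lemODE}
One has $F_*\in\cF$. For every $\varphi\in\cF$ and $s_0,s_1\in\RR$ there is a unique pair $(F,\mu)\in\cF\times\RR$ with
\[
-F''+(z^p-\mu_0)F=\mu F_*+\varphi,\qquad[F]_0=s_0,\quad[F]_1=s_1.
\]
If $\varphi=0$, then $\mu=-b_ns_0$.
\end{lemma}

\begin{proof}
We first solve $-F''+(z^p-\mu_0)F=\varphi$ in $\cF$. On a half-line where $z^p-\mu_0\ge1$ there is an $H^1$ solution. Any such solution decays rapidly, by comparison with the functions $Cz^{-M}$, and by the equation so do its derivatives. Continue it to $(0,+\infty)$.

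Near $0$ the solutions of the homogeneous equation are convergent series in $z^{j+kp}$ with $j,k\in\NN_0$. In particular $F_*\in\cF$. A formal solution of the inhomogeneous equation is obtained by iterated double integration, each step raising the exponents by at least $2$. Subtract a long partial sum of it from $F$ and apply variation of constants from $0$. The difference is a solution of the homogeneous equation plus $\cO(z^M)$, with $M$ as large as we wish and with the corresponding bounds for the derivatives. Hence $F\in\cF$.

This solution is unique up to multiples of $F_*$, and $[F_*]_0=0$, $[F_*]_1=1$. If $\varphi$ is bounded, then $F$ is $C^1$ up to $0$, and integration by parts gives
\begin{equation}\label{green}
\int_0^\infty F_*\varphi\dd z=-F(0).
\end{equation}
For $\varphi=F_*$ this reads $[F]_0=-1/b_n\ne0$. The lemma follows by linearity.
\end{proof}

\subsection{Formal solutions}

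We look for series $U=\sum_{\nu\in I}t^\nu u_\nu(x)$ and $F=\sum_{\sigma\in I}t^\sigma F_\sigma(z)$, with $u_\nu\in\cC^2$ and $F_\sigma\in\cF^2$, such that
\begin{align}
(1-\omega_0^{-1}\Pi)u_\nu&=\sum_{0<\nu'\le\nu}K_{\nu'}u_{\nu-\nu'},\label{inner}\\
(1-\Pi)F_\sigma&=\sum_{\sigma'+\sigma''=\sigma-2}R_{\sigma'}F_{\sigma''}.\label{outer}
\end{align}
Terms with an index outside $I$ are zero. Write $\phi^{\mathrm s}:=\frac12(\phi_++\phi_-)$. Applying $1-\Pi$ to \eqref{outer} expresses $(1-\Pi)F_\sigma$ through terms of lower index. By Lemma~\ref{lemweight}, applying $\Pi$ to \eqref{outer} with $\sigma+2$ in place of $\sigma$ gives, for $\sigma>0$,
\begin{equation}\label{outers}
(-\partial_z^2+z^p-\mu_0)F^{\mathrm s}_\sigma=\mu_\sigma F_0^{\mathrm s}+\varphi_\sigma,
\end{equation}
where $\varphi_\sigma\in\cF$ is determined by the terms of lower index. For $\sigma=0$ the right-hand side is zero. Together these relations are equivalent to \eqref{outer}.

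Substituting $x=z/t$ and $\log x=\log z-L$, we write
\begin{equation}\label{reexp}
\sum_\nu t^{1+\nu}\hat u_\nu(x)=\sum_\sigma t^\sigma\tilde F_\sigma(z).
\end{equation}

\begin{lemma}\label{lemformal}
There are $u_\nu$, $F_\sigma$ and $\mu_\sigma$, polynomial in $L$, which satisfy \eqref{inner} and \eqref{outer} with $u_0=(u_*,u_*)$ and $F_0=(F_*,F_*)$, and which have the following property. Only indices $\sigma\in I$ occur in \eqref{reexp}, and $\tilde F_\sigma$ is the expansion of $F_\sigma$ at $0$.

If the sum of two non-integer elements of $Q$ is never an integer, then the $\mu_\sigma$ do not depend on $L$.
\end{lemma}

\begin{proof}
The set $I$ has no finite accumulation point, so we can argue by induction on $\sigma\in I$. Let $\sigma>0$, and let all terms of lower index be known. The right-hand side of \eqref{inner} for $\nu=\sigma$ is then known and belongs to $\cC^2$. Lemma~\ref{lemWH}, applied to the coefficient of each power of $L$, gives $u_\sigma$. By adding a multiple of $u_0$ we arrange that
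\begin{equation}\label{norm}
\text{the coefficient of the monomial $x$ in $\hat u^{\mathrm s}_\sigma$ is zero.}
\end{equation}
The quantities $[\tilde F^{\mathrm s}_\sigma]_0$ and $[\tilde F^{\mathrm s}_\sigma]_1$ depend only on $u_{\sigma-1}$ and $u_\sigma$ respectively. Lemma~\ref{lemODE} gives $F^{\mathrm s}_\sigma$ and $\mu_\sigma$ satisfying \eqref{outers} and
\begin{equation}\label{match}
[F_\sigma^{\mathrm s}]_0=[\tilde F_\sigma^{\mathrm s}]_0,\qquad[F_\sigma^{\mathrm s}]_1=[\tilde F_\sigma^{\mathrm s}]_1.
\end{equation}
This completes the construction. Note that \eqref{match} holds for $\sigma=0$ too.

Next we show by induction that the weights of $t^{1+\nu}\hat u_\nu$ lie in $I$. This is clear for $\nu=0$. For $\nu>0$, Lemma~\ref{lemweight} shows that the expansion of the right-hand side of \eqref{inner}, multiplied by $t^{1+\nu}$, has weights in $2+I$. By \eqref{formal}, solving the equation shifts weights by integers not less than $-2$. It also adds multiples of $t^{1+\nu}$ and $t^{1+\nu}x$, whose weights are $1+\nu$ and $\nu$. This proves the claim.

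Thus only $\sigma\in I$ occur in \eqref{reexp}. The exponents of $z$ in $\tilde F_\sigma$ have the form $1+\nu-\sigma$ with $\nu\in I$, so they tend to $+\infty$. By \eqref{inner}, the series \eqref{reexp} is annihilated by $1-\hat K$; each coefficient of a given order and weight in this identity is a finite sum. Hence the $\tilde F_\sigma$ solve \eqref{outer} formally.

Suppose that $\tilde F_{\sigma'}$ is the expansion of $F_{\sigma'}$ for all $\sigma'<\sigma$. Then the difference between $\tilde F_\sigma$ and the expansion of $F_\sigma$ lies in the range of $\Pi$ and is annihilated by $-\partial_z^2+z^p-\mu_0$. If it were non-zero, its leading term $z^\beta\pi(\log z)$ would have zero second derivative, and so would be a multiple of $1$ or of $z$. This is excluded by \eqref{match}.

For the last assertion, consider the series without logarithms whose exponents lie in $\NN_0\cup(\ZZ+(Q\setminus\ZZ))$. Under the hypothesis on $Q$, this class is preserved by multiplication by $x^\beta$ with $\beta\in\NN_0+Q$. It is also preserved by differentiation and by integration, as the exponent $-1$ does not occur. By \eqref{growth} and \eqref{formal} it contains all $\hat u_\nu$. So the substitution in \eqref{reexp} produces no $L$, and $L$ never enters the construction.
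\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Take the $\mu_\sigma$ from Lemma~\ref{lemformal}. By Borel's lemma there is a function $\lambda(t)$ with the expansion \eqref{lambda}. It suffices to show that $\Lambda_n(P)-\lambda(t)$ is smaller than any power of $t$. Fix a large $N$ and put
\begin{gather*}
\phi_1(x):=\sum_{\nu\le N}t^{1+\nu}u_\nu(x),\qquad\phi_2(x):=\sum_{\sigma\le N}t^\sigma F_\sigma(tx),\\
\phi:=\chi\big(\tfrac xY\big)\phi_1+\big(1-\chi(\tfrac xY)\big)\chi\big(\tfrac xX\big)\phi_2.
\end{gather*}
On $[t^{-1},2t^{-1}]$ one has $\phi=F_0(tx)+o(1)$, so $\|\phi\|_{L^2(\alpha\Gamma)}\ge1$ for small $t$.

Up to logarithms, the term of \eqref{reexp} with the indices $\nu$ and $\sigma$ is a multiple of $(tx)^{1+\nu}x^{-\sigma}$. On $[Y,8Y]$ both $tx$ and $x^{-1}$ are $\cO(t^\varepsilon)$. By Lemma~\ref{lemformal}, each of $\phi_1$ and $\phi_2$ differs there by $\cO(t^{\varepsilon N})$ from the sum of the terms with $\nu,\sigma\le N$. Hence
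\[
\phi=\psi_1\phi_1+\cO(t^{\varepsilon N})\text{ on }(0,8Y],\qquad\phi=\psi_2\phi_2+\cO(t^{\varepsilon N})\text{ on }[Y,4X].
\]
The operator $K$ is bounded in $L^\infty$ and its kernel decays exponentially. So, up to $\cO(t^{\varepsilon N})$, the function $(1-K)\phi$ equals $(1-K)(\psi_1\phi_1)$ on $(0,4Y]$ and $(1-K)(\psi_2\phi_2)$ on $[4Y,4X]$. We apply Lemma~\ref{lemvalid} to each term of $\phi_1$ and $\phi_2$, with $M$ much larger than $N$.

On $(0,4Y]$ the equations \eqref{inner} leave finitely many terms $t^{1+\nu+\nu'}K_{\nu'}u_\nu$ with $\nu+\nu'>N$. Here $K_{\nu'}u_\nu\in\cC^2$, and the expansion of each term has non-negative weights. Up to logarithms, each term is therefore $\cO((t\br x)^{1+\nu+\nu'})$.

On $[4Y,4X]$ the equations \eqref{outer} leave finitely many terms $t^{2+\sigma+\sigma'}R_{\sigma'}F_\sigma$ with $2+\sigma+\sigma'>N$. Here $R_{\sigma'}F_\sigma\in\cF^2$, and the expansion of each term has non-negative orders. Up to logarithms, each term is therefore $\cO(\max\{t,x^{-1}\}^{2+\sigma+\sigma'})$.

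In both regions we get $(1-K)\phi=\cO(t^{\varepsilon N})$. The rest of $\alpha\Gamma$ has length $\cO(\alpha)$ and lies at distance at least $X$ from the support of $\phi$, so $K\phi$ is exponentially small there. Altogether,
\[
\|(1-K)\phi\|_{L^2(\alpha\Gamma)}=\cO(t^{\varepsilon N-1}).
\]

Let $u:=\cE*(\phi\dd s)\in H^1(\RR^2)$. Its trace on $\alpha\Gamma$ is $K\phi$, and for all $v\in H^1(\RR^2)$
\[
\iint_{\RR^2}\big(\nabla u\cdot\nabla v+(1-\lambda)uv\big)\dd x=\int_{\alpha\Gamma}\phi v\dd s.
\]
The choice $v=u$ gives $\|u\|^2_{H^1}\ge c\br{\phi,K\phi}\ge c/2$. By \eqref{trace}, the bilinear form of $P$ satisfies
\[
\big|P[u,v]-\lambda\br{u,v}\big|=\Big|\int_{\alpha\Gamma}(\phi-K\phi)v\dd s\Big|\le Ct^{\varepsilon N-1}\|u\|_{H^1}\|v\|_{H^1}.
\]
Again by \eqref{trace}, for some $C_0$ the form $P+C_0$ is uniformly equivalent to $\|\cdot\|_{H^1}^2$. The spectral theorem now gives a point $E$ of the spectrum of $P$ with $|E-\lambda|\le Ct^{\varepsilon N-1}(E+C_0)$. Hence $E=\lambda(t)+\cO(t^{\varepsilon N-1})$.

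In particular $E=t^2(E_n(A)+o(1))$. By Corollary~\ref{cor4}, $\Lambda_j(P)=t^2(E_j(A)+o(1))$ for $j\le n+1$, and the eigenvalues of $A$ are simple. So $E=\Lambda_n(P)$ for small $t$. As $N$ is arbitrary, the theorem is proved.\qed

\section{\bf The symmetric power cusp}\label{sec6}

We prove Theorem~\ref{thm2}. Here $Q=(p-1)\NN_0$. If $p$ is an integer, then $Q\subset\ZZ$. If $p$ is irrational, then $Q\cap\ZZ=\{0\}$. In both cases the last assertion of Theorem~\ref{thm1} applies, which gives part (b).

One has $G_\pm=\pm G$ with $G=\frac12t^{p+2}x^p=\frac12t^2z^p$, and $w_\pm=w:=(1+(G')^2)^{1/2}$. All $K_\nu$ commute with $\Pi$, so the two components of $u_\nu$ and of $F_\sigma$ coincide, and we treat them as scalars. On such functions the terms of \eqref{KJ} with $k=0,1,2$ are
\begin{equation}\label{sym}
\omega^{-1}w-Gw+\tfrac12(G^2\omega+\omega G^2)w.
\end{equation}
The terms with $k\ge3$ have order at least $3(p+2)$ and weight at least $6$.

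\subsection{The third and the fourth term}

Since $K_1=0$, we have $u_1=0$. By \eqref{sym}, for $\nu<p+2$ the operator $K_\nu$ has constant coefficients, so $\hat u_\nu$ is a polynomial. Thus \eqref{norm} and \eqref{match} give
\[
[F_1]_0=a,\qquad[F_1]_1=[F_2]_0=[F_2]_1=0.
\]
With $\mu:=\lambda/t^2$, \eqref{sym} also shows that, up to terms of weight at least $6$,
\[
\hat K=1+\frac{t^2}2\big(\partial_z^2+\mu-z^p\big)+t^4\Big(\frac38(\partial_z^2+\mu)^2+\frac14z^{2p}\Big).
\]
Since $(\partial_z^2+\mu_0)F_*=z^pF_*$, the equations \eqref{outers} read
\begin{align*}
(-\partial_z^2+z^p-\mu_0)F_1&=\mu_1F_*,\\
(-\partial_z^2+z^p-\mu_0)F_2&=\mu_2F_*+\mu_1F_1+\tfrac34(\partial_z^2+\mu_0)(z^pF_*)+\tfrac12z^{2p}F_*.
\end{align*}
Both right-hand sides are bounded, so \eqref{green} applies. The first equation gives $\mu_1=-ab_n$. As $F_1'(0)=0$ and $\mu_0$ is not an eigenvalue of $A^{\mathrm N}$, it also gives $F_1=\mu_1(A^{\mathrm N}-\mu_0)^{-1}F_*$. The second equation, after two integrations by parts with vanishing boundary terms, gives
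\[
0=\frac{\mu_2}{b_n}+\mu_1\int_0^\infty F_*F_1\dd z+\frac54\int_0^\infty z^{2p}F_*^2\dd z.
\]
This is the stated value of $\mu_2$. The next element of $I$ is $3<p+2$. The expansions $\hat u_\nu$ with $\nu\le3$ contain no logarithms, so $\mu_3$ is a constant and the remainder is $\cO(t^5)$. Part (a) is proved.

\subsection{The first logarithm}

Let $2p$ be an odd integer and put $\nu_*:=2p+4$. By \eqref{sym}, $K_{p+2}=-\frac12x^p$; there is no contribution of $\lambda$ at this order because $p\notin I$. All other $K_\nu$ with $\nu<\nu_*$ have constant coefficients, and $\hat K_{\nu_*}$ has polynomial coefficients.

It follows by induction that, for $\nu<\nu_*$, the series $\hat u_\nu$ is the sum of a polynomial and a series in half-integer powers, and that the latter is absent for $\nu<p+2$. These series contain no logarithms. Consequently the $\mu_\sigma$ with $\sigma<\nu_*$ and the $u_\nu$ with $\nu\le\nu_*$ do not depend on $L$. By \eqref{formal} and \eqref{norm},
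\[
\hat u_{p+2}=-\frac12\sum_{i\ge0}m_i\partial_x^{2i-2}\big(x^{p+1}+ax^p\big)+\mathrm{const},
\]
where $\partial_x^{-2}$ denotes termwise integration.

In the right-hand side of \eqref{inner} for $\nu=\nu_*$, negative integer powers can come only from $-\frac12x^p\hat u_{p+2}$. The coefficient of $x^{-1}$ comes from $ax^p$ with $i=p+\frac32$, and it equals $\frac14ar_p$. The coefficient of $x^{-2}$ comes from $x^{p+1}$ with $i=p+\frac52$, and it equals $\frac14r'_p$, where
\[
r_p':=m_{p+5/2}\prod_{j=0}^{2p+2}(p+1-j)=-\frac{2(p+1)^3}{2p+5}\,r_p.
\]
Derivatives of order at least two of a series without logarithms contain neither $x^{-1}$ nor $x^{-2}$. So by \eqref{formal} the logarithmic part of $\hat u_{\nu_*}$ is $\frac12(r_p'-ar_px)\log x$. By \eqref{reexp}, \eqref{norm} and \eqref{match}, the series $F=\sum t^\sigma F_\sigma$ satisfies
\[
[F]_1=1+\tfrac12ar_pL\,t^{\nu_*}+\dots,\qquad[F]_0=s(t)-\tfrac12r_p'L\,t^{\nu_*+1}+\dots.
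\]
Here the dots stand for higher powers of $t$, and $s(t)=at+\cO(t^3)$ does not contain $L$.

The formal quotient $F^\circ:=F/[F]_1$ solves \eqref{outer} with the same $\mu_\sigma$, and
\[
[F^\circ]_1=1,\qquad[F^\circ]_0=s(t)-\tfrac12(r'_p+a^2r_p)L\,t^{\nu_*+1}+\dots.
\]
By the uniqueness in Lemma~\ref{lemODE}, $F_\sigma^\circ$ and $\mu_\sigma$ are independent of $L$ for $\sigma<\nu_*+1$. By the last assertion of that lemma,
\[
\mu_{2p+5}(L)=\tfrac12b_n(r_p'+a^2r_p)L+\mathrm{const}.
\]
The coefficient of $L$ is the one stated in (c). It is non-zero because $r_p\ne0$ and $a^2<1<2(p+1)^3/(2p+5)$. This completes the proof of Theorem~\ref{thm2}.\qed

\end{document}
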